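\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Routing entanglement at the global-knowledge rate with bounded link-state knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The repeaters of a quantum network must decide, in every time slot, which of their randomly created links to join. On the square grid, Pant {\em et al.}\ found that deterministic swaps give a distance-independent rate if each repeater knows the state of the whole network, whereas their local rule gives a rate that decays exponentially. Later protocols removed the decay by using multi-qubit measurements. In this paper, we show that two-qubit Bell measurements and link-state information from a fixed number of hops suffice. With deterministic swaps and any link success probability $p>1/2$, a protocol that uses information from $r$ hops delivers the maximum flow of the slot's links with probability $1-e^{-\Omega(r)}$, however far apart the users are. No single-slot protocol can deliver more, whatever its measurements, and the exponential dependence on $r$ is optimal. For $0.91\le p<1$, one hop already gives a distance-independent rate, which we prove impossible with zero hops. Any fixed number of widely separated user pairs can approach their single-flow optima simultaneously, even if their routes cross. When swaps are probabilistic, $r$ hops attain the optimal rate-vs.-distance exponent to within a factor $1+O(\log r/r)$.
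\end{abstract}

\maketitle

A {\em quantum network} supplies distant users with shared entanglement, the resource behind quantum key distribution, networked sensing and distributed quantum computation~\cite{Kimble,Wehner}. Because optical loss limits the rate of any direct connection~\cite{PLOB}, entanglement is first created over short links and then extended by repeaters. The simplest repeater performs a Bell state measurement (BSM), or swap, which joins two links into a longer one. With matter qubits this operation can be deterministic~\cite{Riebe}, but link creation remains probabilistic. A repeater therefore faces a different network in each time slot, and must choose its swaps before its memories decohere.

Pant {\em et al.}~\cite{Pant} studied this choice on a square grid in which a link is created with probability $p$ and a swap succeeds with probability $q$. If every repeater knows the state of every link, the rate at $q=1$ is independent of the distance between the users, Alice and Bob, whenever $p$ exceeds the percolation threshold $1/2$. Collecting that information takes a time that grows with the network. If a repeater knows only its own links, their rule improves on the exponent of a linear chain, but the rate still falls exponentially with distance.

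In this paper, we keep the repeaters of Ref.~\cite{Pant} and let each one learn the link states within $r$ hops, where $r$ does not grow with the distance. One might expect this to change only the exponent, since a long route meets obstacles much larger than $r$ and a repeater cannot tell a passage from a long dead end. Our repeaters avoid this difficulty by marking a region of the plane with a local test and swapping along its boundary. A boundary has no dead ends, and it passes around an obstacle even if no node knows how large the obstacle is.

Our main finding is that, for $q=1$ and every $p>1/2$, a radius $r=O(\log(1/\epsilon))$ brings the rate within $\epsilon$ of the best rate attainable with global knowledge, for all positions of the users. For distant users and $p<1$, a radius of this order is necessary. The benchmark also bounds every protocol that applies multi-qubit measurements to the links of one slot. At $q=1$ and large enough $r$, our rate strictly exceeds the long-distance rates of the single-slot Greenberger--Horne--Zeilinger (GHZ) protocols of Refs.~\cite{Patil,PatilQCE}.

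We also find that, with good links, a single exchange of messages between neighbors separates exponential decay from a constant rate. For several flows, we determine the long-distance rate region at $q=1$, and show that the flows need not compete at all. For $q<1$, we show that a bounded radius comes arbitrarily close to the optimal exponent.

These results concern the pure-loss model of Ref.~\cite{Pant}, with one link per edge. When $q<1$, every protocol in that model has an exponentially decaying rate, and GHZ measurements keep their advantage at long distances. All our bounds are analytical, and we have not optimized their constants.

\section{Background}

Ac\'in {\em et al.}~\cite{Acin} connected long-range entanglement distribution to percolation. Pirandola~\cite{Pirandola} showed that the capacity of a lossy network of ideal repeaters is a minimum cut. Pant {\em et al.}~\cite{Pant} considered the much weaker repeaters used here, and left open the optimal rule for one flow and the optimal rate region for several. Shi and Qian~\cite{ShiQian} let nodes exchange link states over a fixed number of hops and repair preselected paths, and evaluated their algorithms by simulation. Van Milligen {\em et al.}~\cite{VanMilligen} combined local rules with swaps between links from different time slots, a resource that we do not use.

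The closest earlier results on distance-independent rates are those of Patil {\em et al.}~\cite{Patil}. They showed that GHZ measurements and local knowledge give such a rate in a region of the $(p,q)$ plane, if a failed measurement acts as single-qubit $X$ measurements. They also showed that BSMs cannot do so when $q<1$. Their basic protocol yields at most one entangled state per slot at long distances, and dividing the grid into fixed regions raises this toward four as $p,q\to1$~\cite{PatilQCE}. Chen {\em et al.}~\cite{Chen} compared GHZ, BSM and hybrid routing numerically on several topologies. Kaur and Guha~\cite{Kaur} found that noisy links destroy the distance independence of GHZ routing, while Harley and K\"onig~\cite{Harley} obtained a noise-tolerant one-shot protocol in the plane by error correction. To our knowledge, no earlier protocol attains a distance-independent rate at $p<1$ with BSMs alone, one link per edge and a bounded radius of knowledge.

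Several of our ingredients have classical precedents. Walking along a boundary is the basis of face routing in wireless networks~\cite{Bose,Karp}. That method may traverse an edge in both directions, which a link consumed by swapping does not permit. Splitting the boundary of a planar cluster into loops is familiar from statistical mechanics~\cite{BKW}. Franceschetti {\em et al.}~\cite{Franceschetti} used percolation paths as highways to which users attach, and Morley-Short {\em et al.}~\cite{Morley} studied path finding with limited lookahead in percolated cluster states. Our probability estimates use standard percolation methods~\cite{Grimmett}.

\section{Entanglement routing protocols}

\subsection{Problem statement and notation}

The network is the square grid $\mathbb{Z}^2$. In each time slot, each edge independently holds a perfect Bell pair (ebit) with probability $p$. We then call the link {\em up}, and otherwise {\em down}. Alice and Bob occupy distinct nodes $A$ and $B$, at Manhattan distance $n$. All other nodes are repeaters.

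Each repeater chooses disjoint pairs of its up links and attempts a BSM on each pair. These choices split the up links into {\em trails}, which may revisit a node but never reuse a link. A trail of $k$ links from $A$ to $B$ yields an ebit with probability $q^{k-1}$. Unused links are discarded at the end of the slot. As usual, the measurement outcomes are sent to the users afterwards and play no part in routing.

A protocol has {\em radius} $r$ if each repeater bases its choice only on the links that have an endpoint within $r$ hops of it. The repeater may also use $p$, $q$, its own position, the positions of the users, and shared randomness independent of the link states. It must store its qubits for $r$ additional one-hop message delays. We write $R_r(p,q)$ for the supremum, over protocols of radius $r$, of the expected number of ebits per slot. The local rule of Ref.~\cite{Pant} has radius $0$, and global knowledge corresponds to $r=\infty$. In the main text, $c$ and $C$ are positive constants that depend only on $p$ and may change from one formula to the next.

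\subsection{Multipath routing of a single entanglement flow}

\subsubsection{Routing with global link-state information}

Let $\Phi\le4$ be the largest number of link-disjoint up paths between $A$ and $B$. By Menger's theorem, the nodes can be split into two sets, one containing each user, with only $\Phi$ up links between them. Local operations and classical communication cannot increase the Schmidt rank across this split. Hence no protocol acting on the links of one slot yields more than $\Phi$ ebits, whatever its measurements. Swapping along $\Phi$ disjoint paths attains this bound when $q=1$, so
\begin{equation}
R_\infty(p,1)=\E[\Phi].
\end{equation}

Let $\theta_k$ be the probability that, for every $s$, a given node has $k$ link-disjoint up paths reaching distance $s$. Thus $\theta_1$ is the usual percolation probability. For $p>1/2$, we have $\E[\Phi]\ge\theta_1^2>0$ at all distances. Appendix~\ref{app:contour} shows that $\theta_4>0$ as well, and that
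\begin{equation}\label{eq:limit}
\lim_{n\to\infty}R_\infty(p,1)=R_*(p):=\sum_{k=1}^4\theta_k^2 .
\end{equation}

For general $q$, let $L$ be the length of the shortest up path from $A$ to $B$, with $L=\infty$ if there is none. There are at most four trails from $A$ to $B$, each of length at least $L$. So for $q<1$, as observed in Ref.~\cite{Pant},
\begin{equation}\label{eq:global}
R_\infty(p,q)\le4\,\E[q^{L-1}].
\end{equation}

\subsubsection{Routing with local link-state information}

The decay found in Ref.~\cite{Pant} cannot be removed by a better rule of radius $0$. Whenever a trail advances farther than it has been before, it may enter a node whose other three links are down. In Appendix~\ref{app:zero} we turn this into the bound
\begin{equation}\label{eq:zero}
R_0(p,q)\le4\,q^{n-1}\left[1-(1-p)^3\right]^{n/2-1},
\end{equation}
which decays exponentially for every $0<p<1$, even at $q=1$.

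\subsubsection{Routing with one-hop link-state information}

A {\em face} is a closed unit square of the grid. Suppose that finitely many faces are {\em shaded}, and call a link a {\em contour link} if exactly one of the two faces beside it is shaded. A node meets zero, two or four contour links. The {\em contour rule} is as follows. A repeater with two contour links swaps them. A repeater with four swaps each pair that borders a common unshaded face. Provided that all contour links are up, no trail formed by this rule can end at a repeater.

Choose coordinates with $A=(0,0)$ and $B=(X,Y)$, where $X\ge|Y|$. The users then lie on opposite sides of the rectangle
\begin{equation}\label{eq:rect}
U=[0,X]\times[-2X,2X].
\end{equation}
Our one-hop protocol shades every face of $U$ whose four sides are up, and applies the contour rule. Every contour link is a side of a shaded face, so it is up. A repeater can determine the shading of its four faces from its own links and those of its neighbors. If a connected shaded region touches both users, its outer boundary consists of two trails from Alice to Bob.

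Let $p_s$ be the site percolation threshold of the square lattice. In Appendix~\ref{app:one} we prove that, if $p^4>p_s$, then for all positions of the users and all $0<q\le1$,
\begin{equation}\label{eq:one}
R_1(p,q)\ge c\,q^{Cn}.
\end{equation}
The rigorous bound $p_s<0.68$~\cite{Wierman} shows that $p\ge0.91$ suffices. The numerical value $p_s\approx0.5927$~\cite{Newman} corresponds to $p\gtrsim0.878$. At $q=1$, Eq.~\eqref{eq:one} is a distance-independent rate. For $p<1$ and $q$ sufficiently close to $1$, Eqs.~\eqref{eq:zero} and~\eqref{eq:one} show that this protocol has a strictly better exponent than every protocol of radius $0$.

\subsubsection{Routing with $r$-hop link-state information}

To reach the percolation threshold, we shade larger pieces of the plane. Merge two adjacent faces whenever the link between them is down, and call each resulting union of faces a {\em pocket}. A link between two different pockets is up. So if the shaded set is any union of pockets, all its contour links are up. For $p>1/2$, large pockets are exponentially rare.

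Our {\em contour protocol} has three parts.

(i) Four disjoint corridors are fixed in advance. Each leads from near Alice to near Bob and widens in proportion to its distance from the nearer user.

(ii) A pocket is shaded if it meets a corridor and has diameter at most $\ell$, where $\ell$ is proportional to $r$. The repeaters apply the contour rule. Because the corridors widen, the probability that one of them is blocked stays small at any length.

(iii) The repeaters near Alice all see the same neighborhood of her node. If $k$ link-disjoint up paths lead from her out of that neighborhood, they connect her to the contours of corridors $1,\dots,k$. The repeaters near Bob do the same.

Appendix~\ref{app:contour} specifies the protocol and proves our main result. {\em For every $p>1/2$ there are constants $c,C>0$ such that, for all $r$, $A$ and $B$, a protocol of radius $r$ with deterministic BSMs satisfies}
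\begin{equation}\label{eq:main}
\Pr(\text{exactly }\Phi\text{ ebits are delivered})\ge1-Ce^{-cr}.
\end{equation}
Since $\Phi\le4$, it follows that
\begin{equation}\label{eq:mainrate}
R_r(p,1)\ge R_\infty(p,1)-4Ce^{-cr}.
\end{equation}
In particular, every $p>1/2$ admits a fixed radius at which the rate is bounded below independently of distance. This threshold is optimal, because for $p\le1/2$ the probability that the users are connected at all tends to zero with distance~\cite{Grimmett}.

The form of the error term is also optimal. Let $1/2<p<1$ and $\mu=1-p$. In Appendix~\ref{app:finite} we show that, whenever $\|A-B\|_\infty\ge r+4$,
\begin{equation}\label{eq:converse}
R_r(p,1)\le R_\infty(p,1)-\theta_1^2\,\mu^{14r+29}.
\end{equation}
The radius needed to come within $\epsilon$ of the global-knowledge rate at all distances is therefore $\Theta(\log(1/\epsilon))$.

We can now compare with GHZ routing at $q=1$ and $1/2<p<1$. The undivided protocol is limited at long distances to the rate $\theta_1^2$~\cite{Patil}, which falls short of $R_*$ by at least $\theta_4^2$. A protocol that divides the grid into fixed regions~\cite{PatilQCE} delivers nothing if each user has a single up link and these two links belong to different regions. For distant users, this happens while $\Phi=1$ with probability at least $\theta_1^2p^{18}(1-p)^6$. (Prescribe the twelve links of the $2\times2$ block of faces around each user, with its perimeter up, and require an up path between the two blocks.) Neither shortfall depends on $r$, so by Eq.~\eqref{eq:mainrate} the contour protocol outperforms both once $r$ is large enough.

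\subsubsection{Routing with probabilistic swaps}

For $q<1$, the quantity of interest is the exponent with which the rate decays. Here we use a different protocol. We fix a sequence of waypoints from Alice to Bob, join consecutive waypoints by short up paths, and swap along the links that are used an odd number of times. Dividing a route into segments and combining paths by an exclusive-or both appear in the algorithms of Shi and Qian~\cite{ShiQian}. Our contribution is a guarantee relative to the global optimum. In Appendix~\ref{app:q} we prove that, for all $p$, all $0<q<1$, all $r\ge1$ and all positions of the users,
\begin{equation}\label{eq:q}
R_r(p,q)\ge\frac{1}{2r}\left[\frac{q}{4}R_\infty(p,q)\right]^{1+\eta},
\end{equation}
where
\begin{equation}\label{eq:eta}
\eta=\frac{\ln(4r^2+4r+2)}{r\ln(1/q)} .
\end{equation}
Thus the exponent at radius $r$ is at most $1+\eta$ times the optimal one, and $\eta=O(\log r/r)$ at fixed $q$. The gap between the local and global exponents reported in Ref.~\cite{Pant} can be made arbitrarily small with a radius that does not depend on the distance.

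\subsection{Simultaneous entanglement flows}

Consider $K$ pairs of users with $q=1$ and $p>1/2$. Fix $2K$ distinct points $a_1,b_1,\dots,a_K,b_K\in\mathbb{Z}^2$, and place pair $j$ at $\lambda a_j$ and $\lambda b_j$, where $\lambda$ is a large integer. The spatial-division rule of Ref.~\cite{Pant} was found there to help little when the routes cross. A node with four up links, however, can carry two trails that cross. We let the corridors narrow at each crossing, where the nearby repeaters select such a node and connect it to four contours exactly as they would connect a user.

In Appendix~\ref{app:multi} we prove the following. {\em For every $\epsilon>0$ there is a radius $r$, independent of $\lambda$, such that for all sufficiently large $\lambda$ one protocol of radius $r$ gives the $K$ flows the rates}
\begin{equation}\label{eq:multi}
R^{(j)}\ge R_*(p)-\epsilon,\qquad j=1,\dots,K.
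\end{equation}
By Eq.~\eqref{eq:limit}, no flow can asymptotically exceed $R_*$ even with the network to itself. The optimal single-slot rate region therefore tends to the cube $[0,R_*]^K$, and bounded radii approach all of it. Time sharing among single-flow protocols, with each slot credited to one flow, gives a sum rate of at most $R_*$ in this limit, compared with $KR_*$ here.

\section{Conclusions}

We have shown that global link-state knowledge is not needed to route entanglement at essentially the optimal rate on a square grid. With deterministic swaps, repeaters that perform only BSMs and see $r$ hops deliver the maximum flow of each slot, except with a probability exponentially small in $r$. This holds at all distances and for every $p$ above the percolation threshold. The same construction supports several widely separated flows without loss of rate. With probabilistic swaps, a bounded radius recovers the optimal exponent to any desired accuracy.

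Several questions remain. The constants in Eq.~\eqref{eq:main} are large, so the one-hop protocol is the natural candidate for small networks, and we do not know the smallest $p$ at which one hop suffices. The contour rule relies on planarity. Our rate region does not cover users close enough to compete for the same links. Finally, we have not treated noise other than loss, which would accumulate along the trails and call for purification or error correction.

\appendix

\section{Percolation estimates and contours}\label{app:prelim}

In the appendices, distances and diameters are Euclidean unless stated otherwise, and $\D(z,s)$ is the closed disc of radius $s$ about $z$.

\subsection{Standard results}

An event is {\em increasing} if it is preserved when down links are turned up. We use the following facts, which can be found in Ref.~\cite{Grimmett} unless another source is given.

(P1) Increasing events are positively correlated (Harris--FKG inequality).

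(P2) Consider increasing events that depend on finitely many links. The probability that they are all witnessed by pairwise disjoint sets of up links is at most the product of their probabilities (BK inequality~\cite{BK}).

(P3) For $p>1/2$ there is almost surely a unique infinite up cluster. By (P1), any two nodes are then connected with probability at least $\theta_1^2>0$.

(P4) Pockets are the clusters of dual bond percolation with parameter $1-p$. For $p>1/2$, a given face lies in a pocket of diameter at least $s$ with probability at most $Ce^{-cs}$~\cite{Kesten}.

(P5) In site percolation on the square lattice with occupation probability above $p_s$, the diameter of the vacant cluster of a site has an exponential tail, even when diagonal neighbors count as adjacent~\cite{Russo,Aizenman}.

We also use Menger's theorem: two nodes are joined by $k$ link-disjoint paths if and only if no deletion of $k-1$ links separates them.

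\subsection{Loops of the contour rule}

Let $F$ be the union of the shaded faces. It is a closed set, so faces that share a corner lie in the same component. Orient each contour link with the shaded face on its left. The contour rule, applied at all nodes, always pairs an incoming link with an outgoing one. It therefore splits the contour links into oriented closed trails, which we call {\em loops}. They have three properties.

(C1) If $W$ is a component of $F$ and $\Omega$ is a component of $\mathbb{R}^2\setminus W$, then $\partial\Omega$ is a single loop. When $\Omega$ is unbounded we call it the {\em outer loop} of $W$.

(C2) If two points of $F$ lie in different components, some simple closed polygon disjoint from $F$ has exactly one of them inside it.

(C3) Suppose that an edge $e$ meets $F$ only at its endpoint $v$, which lies in the component $W$. Then $v$ has exactly one incoming and one outgoing contour link. Both lie on $\partial\Omega$, where $\Omega$ is the component of $\mathbb{R}^2\setminus W$ containing the interior of $e$.

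To see (C1), thicken $F$ by $1/10$ in the maximum norm. This does not change the components of $F$ or of their complements. The boundary of the thickened set consists of disjoint simple closed polygons. The pairing at nodes with four contour links is precisely the one for which each polygon runs alongside one loop. By the Jordan curve theorem, a connected region bounded by disjoint polygons has exactly one of them facing each component of its complement. This proves (C1). For (C2), take the polygon of the first point's component that faces the second point. For (C3), note that both faces beside $e$ are unshaded. The unshaded faces at $v$ are therefore consecutive, which gives exactly two contour links, and their interiors all lie in $\Omega$.

\section{Analytical upper bounds on the rate}

\subsection{Protocols of radius zero}\label{app:zero}

Fix the shared randomness and one of Alice's links. Follow the trail that starts with this link, revealing the links of each repeater when it is reached. In a protocol of radius $0$, the revealed links determine the next step.

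Let $m=\|B-A\|_\infty\ge n/2$. For $1\le j<m$, let $v_j$ be the first node of the trail with $\|v_j-A\|_\infty=j$, if there is one. It is entered from a node at maximum-norm distance $j-1$ from $A$, so exactly one coordinate of $v_j-A$ has modulus $j$. Its other three neighbors are thus at maximum-norm distance at least $j$, and the links to them have not been revealed. With conditional probability $(1-p)^3$ they are all down, and the trail ends.

The trail therefore reaches $B$ with probability at most $[1-(1-p)^3]^{m-1}$. If it does, it has at least $n$ links. Summing over Alice's four links gives Eq.~\eqref{eq:zero}.

\subsection{Protocols of finite radius}\label{app:finite}

Take coordinates with $A=(-1,0)$, and let $v=(0,0)$. Let $Q$ be the square circuit of links at maximum-norm distance $r+2$ from $v$. By assumption, $B$ lies outside $Q$. Call the nodes $(0,j)$ with $|j|\le r+1$ the column. Let $e_+$ and $e_-$ be the vertical links that join its two ends to $Q$. Neither is visible to $v$. Consider the event that
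\begin{itemize}
\item the links of $Q$, the links within the column, and the link $Av$ are up;
\item all other links at $A$ or at column nodes, except possibly $e_\pm$, are down;
\item $B$ is joined to $Q$ by up links outside $Q$.
\end{itemize}
The first two conditions prescribe $14r+27$ links. The third is independent of them and holds whenever $A$ and $B$ are connected. Since $\mu\le p$, (P3) shows that the event has probability at least $\theta_1^2\mu^{14r+27}$.

Condition on the shared randomness and on all links except $e_\pm$, consistently with this event. The choice made at $v$ is then fixed, and it sends Alice's only trail along at most one half of the column. With probability at least $p(1-p)\ge\mu^2$, one of $e_\pm$ is up but the trail is not sent toward an up one. Then $\Phi=1$ and no ebit is delivered. A protocol never delivers more than $\Phi$ ebits, so Eq.~\eqref{eq:converse} follows.

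\section{Analytical lower bound for the one-hop protocol}\label{app:one}

Color the faces of the plane like a checkerboard, and call one class {\em even}. Call an even face {\em blocked} if at least one of its sides is down. Even faces share no sides, so they are blocked independently with probability $1-p^4$. They form a rotated square lattice in which nearest neighbors share a corner and diagonal neighbors border a common odd face. We group blocked faces into clusters using both kinds of adjacency. Since $p^4>p_s$, these clusters have exponential tails by (P5).

Suppose that a curve in the interior of the rectangle $U$ of Eq.~\eqref{eq:rect} avoids $F$ and joins a point $z$ to a point at distance $s>4$. Every even face that it touches lies in $U$ and is unshaded, hence blocked. Between two such faces, the curve passes through a shared corner or stays in a single odd face. Consequently:

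($*$) some blocked cluster within distance $2$ of $z$ has diameter at least $s-4$.

\subsection{Connecting the users}

Put $t(z)=\min(|z-A|,|z-B|)$. Because $X\ge|Y|$, the disc $\D(z,t(z)/2)$ lies in the interior of $U$ for every interior point $z$ of the segment $AB$. For a constant $s_0>8$, define two increasing events. The first is that all faces within distance $s_0$ of a user have all their sides up. The second is that ($*$), with $s=t(z)/2$, fails at every point $z$ of the segment with $t(z)\ge s_0$.

The second event fails with probability at most $\sum_{j\ge s_0-1}Ce^{-cj}$, which is below $1/2$ for a suitable $s_0$. By (P1), both events then occur with probability at least some $c_0>0$ that is independent of $A$ and $B$.

When both occur, all points of the segment with $t(z)\le s_0$ lie in $F$. If $A$ and $B$ were in different components of $F$, the polygon given by (C2) would cross the segment at a point $z$ with $t(z)>s_0$. It encloses one user, so it must leave $\D(z,t(z)/2)$. This gives ($*$) and contradicts the second event. Hence the event $\mathcal{S}$ that $A$ and $B$ lie in the same component of $F$ has probability at least $c_0$.

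On $\mathcal{S}$, apply (C3) to the edges at $A$ and $B$ that point out of $U$. The outer loop of the component passes exactly once through each user, so it consists of two trails from $A$ to $B$.

\subsection{Length of the trails}

Let $H$ be the number of links in this loop. The polygon alongside the loop avoids $F$, and it leaves $U$ near $A$. So if the loop contains a link at distance $s>6$ from $\partial U$, part of the polygon gives ($*$), with $s-2$ in place of $s$, at a point within distance $1$ of that link. For a given link this has probability at most $Ce^{-cs}$. For each $s\ge0$, there are at most $Cn$ links of $U$ at distance between $s$ and $s+1$ from $\partial U$. Summing over $s$ gives $\E[H\mathbf{1}_{\mathcal S}]\le C_1n$ for a constant $C_1$. By Jensen's inequality, the rate is at least
\begin{equation}
2\Pr(\mathcal S)\,\E[q^H\mid\mathcal S]\ge2c_0\,q^{C_1n/c_0},
\end{equation}
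which is Eq.~\eqref{eq:one}.

\section{Analytical lower bound for the contour protocol}\label{app:contour}

Throughout this appendix, $p>1/2$ and $q=1$. We describe the protocol in a form that covers both one flow and several.

\subsection{Corridors}

A {\em layout} is a finite drawing in the plane consisting of points, called {\em hubs}, and simple polygonal arcs, called {\em lanes}. Each lane joins two distinct hubs, one designated as its start, and otherwise meets no hub or lane. Four lanes end at each hub. We require that the two hubs of each lane are also joined by a chain of other lanes. We place a copy of the layout on the grid, magnified by a factor $\lambda$ and possibly rotated and translated. Constants may now depend on the layout, but not on this placement.

Let $t(z)$ be the distance from $z$ to the nearest hub. There is a constant $0<\delta\le1/10$ such that
\begin{equation}\label{eq:sep}
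|z-z'|\ge10\,\delta\,t(z)
\end{equation}
whenever $z$ and $z'$ lie on different lanes. Near a hub this holds because the lanes are straight segments at positive angles, and elsewhere it holds by compactness. The inequality is invariant under scaling.

Fix $\ell\ge2$ and set $\rho=100\ell/\delta$, so that $\ell\le\rho/1000$. We assume that $\lambda\ge\Lambda\rho$. Here $\Lambda\ge1$ is a constant so large that the discs of radius $10\rho$ about the hubs are disjoint, and each meets the drawing only in four straight segments from its center. The part of a lane $\sigma$ on which $t\ge\rho$ is then an arc $\sigma^\circ$. Its endpoints $a_\sigma$ and $b_\sigma$ lie at distance $\rho$ from the two hubs. The {\em corridor} of $\sigma$ is
\begin{equation}
U_\sigma=\bigcup_{z\in\sigma^\circ}\D\big(z,\delta\,t(z)\big).
\end{equation}

Call a pocket {\em small} if its diameter is at most $\ell$, and {\em large} otherwise. Let $F_\sigma$ be the union of the small pockets that meet $U_\sigma$. The shaded set $F$ is the union of the $F_\sigma$, and by default every repeater applies the contour rule.

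This rule is local. To test the pocket of a face, add its faces one at a time until it is complete or its diameter exceeds $\ell$. Only links within distance $\ell$ of every point of the first face are inspected.

Each point of $F_\sigma$ lies within $2\delta\,t(z)$ of some $z\in\sigma^\circ$. Together with Eq.~\eqref{eq:sep}, this shows that the sets $F_\sigma$ are pairwise disjoint, that $F_\sigma$ meets no other lane, and that $F$ stays at distance at least $0.8\rho$ from every hub.

\subsection{Connections at a hub}\label{app:hub}

Call a hub $h$ {\em clear} if no large pocket meets $\D(h,2\rho)$. By (P4), a hub fails to be clear with probability at most $C\ell^2e^{-c\ell}$. At a clear hub, $U_\sigma\cap\D(h,2\rho)\subset F_\sigma$ for each lane $\sigma$, and we can build the following up subgraphs.

{\em Rings.} For $j=1,\dots,4$, take the union of the pockets that meet $\D(h,\rho/2+2j\ell)$. It is connected and extends at most $\ell$ beyond this disc. Call its outer loop a ring. The four rings are disjoint, connected and up. Each shares a node with every lattice path from $\D(h,\rho/2)$ to distance $0.6\rho$ from $h$.

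{\em Exits.} For a lane $\sigma$ ending at $h$, let $I$ be its straight piece between distances $\rho/4$ and $3\rho/2$ from $h$. The union of the pockets that meet $I$ is connected and lies within $\ell$ of $I$. Its outer loop is up, and contains a node that is extreme in each of the two directions along $I$. These two nodes lie within $\ell$ of the respective ends of $I$. The first is in $\D(h,\rho/2)$. The second is in $U_\sigma\cap\D(h,2\rho)$, and hence in $F_\sigma$. Take a simple path in the loop from the first to the second, and stop it at its first node in $F_\sigma$. We call this path the exit of $\sigma$, and its last node the {\em port}. By Eq.~\eqref{eq:sep}, the four exits are disjoint and each meets $F$ only at its port.

The port lies in the same component of $F_\sigma$ as the end of $\sigma^\circ$ at this hub. Indeed, it belongs to a small pocket that contains a point $w\in\D(z,\delta\,t(z))$ for some $z\in\sigma^\circ$. Since $|w-h|\le3\rho/2+2\ell$ and $t(z)\le|z-h|$, we have $|z-h|<1.7\rho$. The segments from $w$ to $z$ and from $z$ to the end of $\sigma^\circ$ then lie in $U_\sigma\cap\D(h,2\rho)\subset F_\sigma$.

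{\em Arms.} For a node $u\in\D(h,\rho/4)$, an arm is an up path from $u$, stopped at its first node at distance at least $0.6\rho$ from $h$. Let $\kappa(u)\le4$ be the largest number of link-disjoint arms. Arms and rings do not meet $F$.

We claim that, for any $k\le\kappa(u)$ and any $k$ of the ports, the arms, rings and exits contain $k$ link-disjoint paths from $u$, one to each chosen port. To prove this, join the chosen ports to an auxiliary node by $k$ new links, and delete any $k-1\le3$ links. At least one arm, one ring, and one chosen exit together with its new link remain intact. The arm and the exit both meet the ring, so $u$ is still connected to the auxiliary node. Menger's theorem gives $k$ link-disjoint paths, and they must use distinct new links. This proves the claim. A port has only one link in this subgraph apart from its new link, so each path meets $F$ only at its last node.

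The interior nodes of these paths swap along them. By (C3), a port has one incoming and one outgoing contour link. A port that is reached by a path departs from the contour rule. It swaps the last link of the path with its outgoing contour link if $h$ is the start of the lane, and with its incoming contour link otherwise. Sections~\ref{app:single} and~\ref{app:multi} specify $u$ and the chosen ports. At a hub that is not clear, no such connections are made.

All the nodes involved lie in $\D(h,2\rho)$, and the construction depends only on links in $\D(h,3\rho)$. With ties broken in a fixed order, these nodes all compute the same paths from information within $8\rho$ hops.

\subsection{Transmission along a lane}\label{app:lane}

Call a lane $\sigma$ {\em intact} if both its hubs are clear and $a_\sigma$ and $b_\sigma$ lie in the same component $W$ of $F_\sigma$.

Suppose that $\sigma$ is intact and that paths are attached to both its ports. Both ports lie in $W$. Each exit, with its port removed, is connected to its hub without meeting $F_\sigma$, because $\D(h,\rho/2)$ avoids $F$. The two hubs are connected by other lanes, which also avoid $F_\sigma$. So the last links of both exits approach $W$ from the same component of $\mathbb{R}^2\setminus W$. By (C1) and (C3), the two ports lie on one loop, which passes through each exactly once. All other nodes of $F_\sigma$ follow the contour rule. A trail that enters at the starting port therefore follows the loop to the other port and leaves along the path attached there.

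We now bound the probability that $\sigma$ is not intact. Suppose that its hubs are clear but $a_\sigma$ and $b_\sigma$ lie in different components of $F_\sigma$. By (C2), a polygon $\Gamma$ disjoint from $F_\sigma$ separates them, and it crosses $\sigma^\circ$ at some point $z$. Since $z\in U_\sigma\setminus F_\sigma$, it is farther than $2\rho$ from both hubs. The disc $\D(z,\delta\,t(z))$ then contains neither $a_\sigma$ nor $b_\sigma$, so $\Gamma$ must leave it. Hence $\Gamma$ contains a curve in $U_\sigma\setminus F_\sigma$ from $z$ to distance $\delta\,t(z)$. Every point of this curve lies in a large pocket.

Tile the plane by squares of side $\ell$, and call a tile {\em bad} if it meets a large pocket. By (P4), a tile is bad with probability at most $\beta=C\ell^2e^{-c\ell}$. Its state depends only on links within distance $\ell$ of it. Tiles whose two indices both agree modulo $4$ are therefore mutually independent.

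Let $j\ge1$ be the integer with $j\rho\le t(z)<(j+1)\rho$. Then $\delta\,t(z)\ge100j\ell$. The curve thus yields a self-avoiding chain of $64j$ bad tiles, starting at a tile containing $z$, in which consecutive tiles share a side or a corner. There are at most $Cj^2$ possible starting tiles, since they lie within $(j+1)\rho$ of a hub and $\rho/\ell$ is a constant. From each there are at most $8^{64j}$ chains, and each chain contains $4j$ mutually independent tiles. The probability that any such chain exists is at most
\begin{equation}
\sum_{j\ge1}Cj^2\,(8^{16}\beta)^{4j},
\end{equation}
which is at most $C\beta$ for large $\ell$. This bound does not involve $\lambda$. Summing over the hubs and lanes, and adjusting the constants, gives
\begin{equation}\label{eq:intact}
\Pr(\text{all lanes are intact})\ge1-Ce^{-c\ell}.
\end{equation}

\subsection{A single flow}\label{app:single}

Use the layout with hubs $(0,0)$ and $(1,0)$, in which lane $i=1,\dots,4$ consists of two segments meeting at $(1/2,i)$. Place it with its hubs at $A$ and $B$, so that $\lambda=|A-B|$. Given $r$, choose $\ell$ so that $8\Lambda\rho=r$. Thus $\ell$ is a fixed multiple of $r$. We may assume that $r$ is large, since otherwise Eq.~\eqref{eq:main} holds by increasing $C$.

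Suppose first that $|A-B|\ge\Lambda\rho$. At Alice's hub take $u=A$, and connect it to the ports of lanes $1,\dots,\kappa(A)$. Do the same at Bob's hub. If all lanes are intact, Sec.~\ref{app:lane} gives $\min(\kappa(A),\kappa(B))$ trails from $A$ to $B$. Every up path between the users contains an arm of each, so this number is at least $\Phi$. It cannot exceed $\Phi$, and hence
\begin{equation}\label{eq:exact}
\text{ebits delivered}=\min\big(\kappa(A),\kappa(B)\big)=\Phi .
\end{equation}
Equation~\eqref{eq:intact} now gives Eq.~\eqref{eq:main}.

Suppose instead that $|A-B|<\Lambda\rho$. Every node of the disc $\Delta=\D(A,2\Lambda\rho)$ sees all links in $\Delta$. These nodes swap along a largest family of link-disjoint up paths from $A$ to $B$ within $\Delta$. Except with probability $Ce^{-c\ell}$, no large pocket meets $\Delta$. The ring construction, with radii $\Lambda\rho+2j\ell$, then gives four disjoint rings in $\Delta$ that surround both users. If $\Phi\ge1$, delete any $\Phi-1$ links of $\Delta$. One ring remains intact, as does one of the $\Phi$ link-disjoint paths in the whole grid. If that path leaves $\Delta$, it meets the ring both before it first leaves and after it last returns. So the users remain connected within $\Delta$. By Menger's theorem the family has $\Phi$ paths, which completes the proof of Eq.~\eqref{eq:main}.

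Equation~\eqref{eq:limit} also follows. For distant users, $\kappa(A)$ and $\kappa(B)$ are independent and identically distributed. By Eqs.~\eqref{eq:intact} and~\eqref{eq:exact},
\begin{equation}
\Big|\E[\Phi]-\sum_{k=1}^4\Pr\big(\kappa(A)\ge k\big)^2\Big|\le Ce^{-c\ell}.
\end{equation}
Let $n\to\infty$ and then $\ell\to\infty$, so that $\Pr(\kappa(A)\ge k)\to\theta_k$.

\subsection{Simultaneous flows}\label{app:multi}

We first show that $\theta_4>0$. Let $|f|$ be the distance of the center of a face $f$ from the origin. Consider the event that every face with $|f|\ge m$ lies in a pocket of diameter less than $|f|/3$. It is increasing, and by (P4) it has probability at least $1/2$ for a large constant $m$. By (P1), there is a positive probability that it occurs and that all links within distance $m+10$ of the origin are up.

Suppose that both occur, but that for some $s$ the origin lacks four link-disjoint up paths to distance $s$. By Menger's theorem and planar duality, some circuit of the dual lattice surrounds the origin and crosses at most three up links. It visits no face with $|f|<m$, since its next four steps would all cross up links. Let $s'$ be the largest value of $|f|$ on the circuit. The circuit surrounds the origin, so its diameter is at least $s'$. Yet it is connected and covered by at most three pockets, each of diameter less than $s'/3$. This contradiction proves $\theta_4>0$.

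Now join each pair $a_j,b_j$ by four simple polygonal arcs that meet only at their ends. Choose all the arcs in general position, so that they avoid the other users, and arcs of different pairs meet only in finitely many transversal crossings of two arcs each. Take the users and the crossings as hubs, and the pieces of arcs between consecutive hubs as lanes. Each lane lies on a closed curve formed by two arcs of its own pair, so this is a layout. Magnify it by $\lambda\ge\Lambda\rho$.

At each user's hub, proceed as in Sec.~\ref{app:single}, numbering the four arcs of a pair in the same way at both ends. At a clear crossing hub $h$, select a node $u\in\D(h,\rho/4)$ with $\kappa(u)=4$, if there is one, and connect it to all four ports. The node $u$ makes two swaps, each joining the two paths that belong to the same arc. Since $\theta_4>0$, the ergodic theorem for lattice translations shows that such a node exists with probability tending to $1$ as $\ell\to\infty$, uniformly in the position of $h$.

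Suppose that all lanes are intact and every crossing hub has such a node. A trail that starts along an arc then passes through all its crossings, so Eq.~\eqref{eq:exact} holds for every pair simultaneously. The numbers of hubs and lanes do not depend on $\lambda$. We can therefore choose $\ell$, and with it $r=\lceil8\rho\rceil$, so that this event fails with probability at most $\epsilon/8$ for all $\lambda\ge\Lambda\rho$. Each flow then has a rate within $\epsilon/2$ of its own $\E[\Phi]$. Equation~\eqref{eq:multi} follows from Eq.~\eqref{eq:limit} for large $\lambda$.

\section{Analytical lower bound for probabilistic swaps}\label{app:q}

Let $N=2r^2+2r+1$ be the number of nodes within $r$ hops of a given node. Fix $m\ge1$ and put $J=\lceil m/r\rceil$. Let $m_j=r$ for $j<J$, and $m_J=m-(J-1)r$. For waypoints $x_0=A,x_1,\dots,x_J=B$, let $\mathcal E_j$ be the event that an up path of at most $m_j$ links joins $x_{j-1}$ to $x_j$.

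If $L=m$, cutting a shortest path after every $r$ links produces waypoints for which the $\mathcal E_j$ have disjoint witnesses. By (P2),
\begin{equation}
\Pr(L=m)\le\sum_{x_1,\dots,x_{J-1}}\ \prod_{j=1}^J\Pr(\mathcal E_j).
\end{equation}
At most $N^{J-1}\le N^{m/r}$ terms are nonzero. So some sequence of waypoints, which can be fixed in advance, satisfies
\begin{equation}\label{eq:way}
\prod_{j=1}^J\Pr(\mathcal E_j)\ge N^{-m/r}\Pr(L=m).
\end{equation}

For these waypoints, let $P_j$ be the first path witnessing $\mathcal E_j$ in a fixed order, or the empty set if there is none. Select the links that lie on an odd number of the $P_j$. Each repeater pairs up its selected links arbitrarily, leaving one over if necessary. Any two nodes on candidate paths for $P_j$ lie on a closed walk of at most $2r$ steps, so they are within $r$ hops of each other. Every node that could lie on $P_j$ can therefore compute it, and the protocol has radius $r$.

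By (P1), all the $\mathcal E_j$ occur with probability at least the product in Eq.~\eqref{eq:way}. In that case at most $m$ links are selected, an even number at each repeater and an odd number at each user. A trail from $A$ cannot end at a repeater, and a trail that returns to $A$ uses two of her links. Hence some trail joins $A$ to $B$, and it has at most $m$ links. We conclude that, for every $m$,
\begin{equation}
R_r(p,q)\ge q^{m}N^{-m/r}\Pr(L=m).
\end{equation}

Equation~\eqref{eq:eta} says that $q^\eta=(2N)^{-1/r}$. Therefore
\begin{align}
\E\big[q^{(1+\eta)L}\big]&=\sum_{m\ge1}2^{-m/r}q^mN^{-m/r}\Pr(L=m)\nonumber\\
&\le\frac{R_r(p,q)}{2^{1/r}-1}\le2r\,R_r(p,q).
\end{align}
By Jensen's inequality and Eq.~\eqref{eq:global}, the left side is at least $(\E[q^L])^{1+\eta}\ge[qR_\infty(p,q)/4]^{1+\eta}$. This proves Eq.~\eqref{eq:q}.

\end{document}
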